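\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Appls}{\mathcal{A}}
\newcommand{\Insts}{\mathcal{I}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\EADAM}{\mathsf{EADAM}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\vio}{vio}

\title{Characterization of Incentives in the\\ Priority-Efficient Matching Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mechanism that selects the unique Pareto-optimal priority-neutral matching. By a theorem of Reny, this is Kesten's efficiency-adjusted deferred acceptance mechanism ($\EADAM$). It is known that $\EADAM$ can be manipulated, and that several particular kinds of misreport never work.

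In this paper, we characterize exactly how an applicant's match can depend on her report. She first receives her favorite institution from a fixed menu. She then receives a sequence of offers, and accepts each one that she ranks above what she holds. Which offer comes next may depend on her earlier choices. Our main result is that this dependence is completely arbitrary. Every such rule arises in a one-to-one market where all other applicants list at most three institutions, and the market has size polynomial in the size of a circuit for the rule. As consequences, we determine exactly which misreports can ever be profitable, and we show that deciding whether an applicant has a profitable misreport is $\NP$-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Deferred acceptance ($\DA$) \cite{GS62} is the standard mechanism for assigning students to schools \cite{AS03}. It is stable and strategyproof, but it is not Pareto-optimal for the students, and the loss can be substantial \cite{APR09,OZZ26}. Much recent work asks which priority violations should be tolerated in order to recover this loss. Two prominent answers are legal matchings \cite{EM20} and priority-neutral matchings \cite{Ren22}. Both form lattices, and Thomas \cite{Tho24} characterizes the lattices that priority-neutral matchings can form. The two lattices have the same top element: the outcome of Kesten's mechanism $\EADAM$ \cite{Kes10}. This makes $\EADAM$ the leading candidate for a district that wants Pareto-optimality along with respect for priorities.

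The main objection to it is incentives, since no strategyproof mechanism Pareto-improves $\DA$ \cite{APR09,Kes10}. For a strategyproof mechanism, the taxation principle \cite{Ham79} gives a complete account of what one applicant faces: the others' reports determine a menu, and she gets her favorite item on it. For $\EADAM$, the literature instead offers a collection of partial guarantees, each ruling out one kind of manipulation. This leaves a basic question. What exactly does an applicant face under $\EADAM$, and what can she achieve by misreporting?

\paragraph{Our Results.}
We answer this question with a taxation principle for $\EADAM$. An \emph{offer rule} treats an applicant's list in two stages. First, she receives her favorite institution from a menu, and she stays unmatched if she lists none of them. Second, she is offered institutions from outside the menu, one at a time and without repetition. She accepts an offer exactly when she ranks it above the institution she holds. The next offer, and the decision to stop, may be any function of her first institution and her answers so far.

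Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{A function from an applicant's list to her match arises under $\EADAM$ in some market if and only if it is given by an offer rule.}
\end{quote}
The ``only if'' direction holds for arbitrary capacities, and the menu is her $\DA$ menu. The ``if'' direction needs only one-to-one markets in which every other applicant lists at most three institutions. Both directions are efficient: markets and Boolean circuits for offer rules can be converted into each other in polynomial time. So the guarantees that $\EADAM$ gives a single applicant in every market are exactly those that hold for every offer rule.

We draw two consequences. The first identifies the misreports that can ever help (Corollary~\ref{cor:lies}). Such a report must invert two options, and must rank above both of them an institution that is truly better than both. Every report of this form helps in some market. Thus moving a safe school to the top of one's list never helps, while swapping one's second and third choices can.

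The second concerns finding a manipulation (Corollary~\ref{cor:hard}). Deciding whether an applicant can gain by misreporting is $\NP$-complete, even if she knows all other reports and finds only two institutions acceptable. If one-way functions exist, one can sample markets in which a profitable report always exists and no efficient algorithm finds it.

\paragraph{Intuition for Our Results.}
$\EADAM$ can be computed from a stable matching by trading along cycles, in which each institution points to the highest-priority applicant who still wants it. The order of the trades does not matter. We may therefore always search for the next cycle by starting at our applicant's own institution. Her list matters only when the search arrives at an institution where she is next in line. If she wants that institution, the cycle closes at once and she gets it. This is an offer.

If she declines, the institution moves on to its next applicant, and a different cycle may form. Her answer thus decides which of two overlapping cycles takes place. A cycle uses up the institutions on it, so this decision can block or unblock other cycles. We show that these effects can carry out any computation, and that the result of the computation can select her next offer.

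\paragraph{Related Work.}
Kesten \cite{Kes10} introduces $\EADAM$, and Tang and Yu \cite{TY14} simplify it by repeatedly fixing the applicants at underdemanded institutions. Faenza and Zhang \cite{FZ22} compute it by eliminating rotations. Our trading process (Section~\ref{sec:trading}) is their rotate-remove algorithm, started from an arbitrary stable matching. We include a short proof of its correctness based on Reny's uniqueness theorem. As in \cite{Tho24}, our constructions give each institution its own top-priority applicant and encode the desired structure lower in the lists. The simulation of circuits by greedy deletion follows the classical $\mathsf{P}$-completeness proofs for lexicographically-first problems \cite{Coo85}.

The closest work concerns the incentives of $\EADAM$. Truthful reporting is an ordinal Bayesian equilibrium under symmetric beliefs \cite{Kes10}, is maxmin optimal \cite{Ren22}, admits no obvious manipulation \cite{TM20}, and is regret-free \cite{CM24}. Afacan, Dur, Gitmez and Y{\i}lmaz \cite{ADGY22} and Shirakawa \cite{Shi25} show that certain simple misreports never help, and use this in axiomatizations of the mechanism. P\'apai \cite{Pap26} studies the lists needed to attain a given institution, and shows that one-institution lists do not suffice in any Pareto improvement of $\DA$. To our knowledge, neither the set of all possible report-to-match functions nor the complexity of manipulating $\EADAM$ was known.

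Menus in strategyproof matching mechanisms are studied in \cite{GHT23,GT24}. The study of computational barriers to manipulation goes back to \cite{BTT89}. For $\DA$, hardness is known for certain manipulations by coalitions on the receiving side \cite{SDT15}. Ours holds for a single applicant.

\paragraph{Paper Organization.}
Section~\ref{sec:prelims} gives definitions and the trading process, and Section~\ref{sec:example} gives a small example. Section~\ref{sec:building} shows that every market induces an offer rule, and develops a tool for building markets. Section~\ref{sec:main} proves the main result and its consequences.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Stable Matchings and Menus}

There are finite sets $\Appls$ of applicants and $\Insts$ of institutions. Each institution has a positive capacity and a strict priority order over all applicants. The market is \emph{one-to-one} if all capacities equal one. Each applicant $d$ has a strict order $\succ_d$ over the \emph{options} $\Insts\cup\{\emptyset\}$, which we call a \emph{list}. The institutions above $\emptyset$ are \emph{listed}, and we write only these. A list is \emph{over $T$} if it lists only members of $T$.

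A matching $\mu$ gives each applicant $d$ an option $\mu(d)$, respecting capacities. The priority of $d$ is \emph{violated} in $\mu$ if $d$ prefers to $\mu(d)$ either $\emptyset$, or an institution with an empty seat, or an institution holding an applicant of lower priority than $d$. Let $\vio(\mu)$ be the set of such applicants. The matching is \emph{stable} if $\vio(\mu)$ is empty.

Throughout, we single out one applicant $d_*$. We call her ``she'' and any other applicant ``he.'' A \emph{market} specifies everything except her list. We use the stability and strategyproofness of applicant-proposing $\DA$ in the following form.

\begin{theorem}[\cite{GS62,DF81,Rot82,Ham79}]
\label{thm:da}
$\DA$ returns a stable matching. In every market there is a set $M\subseteq\Insts$, the \emph{$\DA$ menu} of $d_*$, such that for every list, $\DA$ gives $d_*$ her favorite option in $M\cup\{\emptyset\}$.
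\end{theorem}

One can compute $M$ by running $\DA$ on each list that contains a single institution.

\subsection{Priority-Neutrality and \texorpdfstring{$\EADAM$}{EADAM}}

The next definition is due to \cite{Ren22}, and we phrase it in the terminology of \cite{Tho24}.

\begin{definition}
A matching $\nu$ is a \emph{priority-correcting adjustment} of $\mu$ if some $d\in\vio(\mu)$ has $\nu(d)\succ_d\mu(d)$, and every $d\in\vio(\nu)$ has $\nu(d)\succeq_d\mu(d)$. A matching is \emph{priority-neutral} if it has no such adjustment. It is \emph{priority-efficient} if it is also Pareto-optimal for the applicants.
\end{definition}

\begin{theorem}[\cite{Ren22}]
\label{thm:reny}
There is exactly one priority-efficient matching. It is the outcome of Kesten's mechanism $\EADAM$ when all applicants consent.
\end{theorem}

We always take all applicants to consent. Theorem~\ref{thm:reny} is the only fact about $\EADAM$ that we use.

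\subsection{The Trading Process}
\label{sec:trading}

\begin{definition}[Trading process]
A \emph{state} is a matching together with a set of \emph{fixed} applicants. The process starts at any stable matching, with nobody fixed. An applicant \emph{claims} $h$ if he is not fixed and prefers $h$ to his current option. The \emph{top claimant} of $h$ is its claimant of highest priority. The following moves may be made in any order.
\begin{itemize}
\item \emph{Fix} an unfixed applicant who is unmatched, or whose institution has no claimant.
\item \emph{Trade} along distinct institutions $h_1,\dots,h_k$ such that the top claimant of $h_i$ holds $h_{i+1}$ for every $i$, with indices modulo $k$. Each of these applicants moves to the institution $h_i$ that he claims.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:trading}
In every reachable state:
\begin{enumerate}
\item[(a)] every claimed institution is full, and each applicant it holds has higher priority there than each of its claimants;
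\item[(b)] every fixed applicant holds his $\EADAM$ match.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds at the start by stability. No move creates a claim or changes the number of applicants at an institution. A trade admits to $h_i$ an applicant who outranks all its other claimants. So (a) is preserved.

For (b), first note that a move is available whenever someone is unfixed. Start from that applicant, and repeatedly pass to the top claimant of the current applicant's institution. We either reach an applicant who can be fixed, or revisit an institution and find a trade. Each move fixes or strictly improves someone, so every run extends to one in which everyone is fixed. Let $\mu$ be its final matching. Fixed applicants never move, so it suffices to show that $\mu$ is priority-efficient. This follows from the next claim, whose hypothesis is met by every Pareto improvement of $\mu$ and by every priority-correcting adjustment of $\mu$.

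\emph{Claim: if every $d\in\vio(\nu)$ has $\nu(d)\succeq_d\mu(d)$, then nobody prefers $\nu$ to $\mu$.}

Suppose otherwise, and let $d$ be the first applicant to be fixed among those who prefer $\nu$ to $\mu$. Consider the state just before $d$ is fixed, and let $\mu'$ be its matching. Put $S=\{e:\nu(e)\succ_e\mu'(e)\}$, so that $d\in S$. By the choice of $d$, no member of $S$ is fixed yet. Hence $H=\nu(S)$ is a set of claimed institutions.

Let $h\in H$, and let $f$ hold $h$ in $\mu'$ but not in $\nu$. In $\nu$, the institution $h$ holds a member of $S$, who has lower priority than $f$ by (a). If $f\notin S$, then $\nu(f)\prec_f h\preceq_f\mu(f)$ and $f\in\vio(\nu)$, contrary to the hypothesis. So everyone who leaves $h$ in passing from $\mu'$ to $\nu$ lies in $S$. Since $h$ is full in $\mu'$, at least as many applicants leave $h$ as enter it. Summing over $H$, at least $|S|$ members of $S$ hold an institution of $H$ in $\mu'$. Thus all of them do. In particular $d$ holds a claimed institution and cannot be fixed, a contradiction.
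\end{proof}

\section{An Unwanted Institution Can Unlock a Wanted One}
\label{sec:example}

We begin with a small market, shown in Figure~\ref{fig:example}, in which a later offer depends on an earlier answer.

\begin{figure}[htb]
\centering
\begin{tabular}[t]{cccc}
\multicolumn{4}{c}{Priorities}\\
\toprule
$h_A$ & $h_B$ & $h_C$ & $h_D$\\
\midrule
$d_A$ & $d_*$ & $d_C$ & $d_D$\\
$d_*$ & $d_Z$ & $d_*$ & $d_C$\\
      & $d_D$ & $d_D$ & \\
      &       & $d_A$ &
\end{tabular}
\qquad\qquad
\begin{tabular}[t]{cccc}
\multicolumn{4}{c}{Lists}\\
\toprule
$d_A$ & $d_C$ & $d_D$ & $d_Z$\\
\midrule
$h_C$ & $h_D$ & $h_C$ & $h_B$\\
$h_A$ & $h_C$ & $h_B$ & \\
      &       & $h_D$ &
\end{tabular}
\caption{A one-to-one market. Each priority order may be completed arbitrarily at the bottom.}
\label{fig:example}
\end{figure}

\begin{proposition}
In Figure~\ref{fig:example}, $\EADAM$ gives $d_*$ the institution $h_B$ if she reports $h_A\succ h_B$, and gives her $h_A$ if she reports $h_A\succ h_C\succ h_B$.
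\end{proposition}

\begin{proof}
Under either list, giving each institution its top-priority applicant is stable. Start there, and fix the unmatched applicant $d_Z$. Now the top claimant of $h_B$ is $d_D$, and the top claimant of $h_D$ is $d_C$.

Under the first list, the top claimant of $h_C$ is $d_D$. We trade along $h_C,h_D$, which gives $d_D$ his first choice. Then $h_B$ has no claimant, and we fix $d_*$ there.

Under the second list, the top claimant of $h_C$ is $d_*$. We trade along $h_B,h_D,h_C$, which moves $d_D$ to $h_B$ and $d_*$ to $h_C$. Now $h_B$ has no claimant, so we fix $d_D$. The top claimant of $h_C$ becomes $d_A$, and we trade along $h_C,h_A$. Finally we fix $d_*$ at $h_A$.
\end{proof}

In effect, $d_*$ starts at $h_B$ and is offered $h_C$. Only if she accepts is she then offered $h_A$. So she can gain by listing $h_C$, even if she finds it unacceptable.

\section{Building Toward the Characterization}
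\label{sec:building}

In this section we define offer rules and show that every market induces one. We then introduce pointer systems, which we use to prove the converse.

\subsection{Every Market Induces an Offer Rule}

\begin{definition}[Offer rule]
An \emph{offer rule} on a finite set $T$ consists of a \emph{menu} $M\subseteq T$ and a \emph{schedule} $\sigma$. The schedule maps each $b\in M$ and each string of past answers either to ``stop'' or to a member of $T\setminus M$ that has not been offered along that string.

The rule runs on a list $L$ over $T$ as follows. If $L$ lists no member of $M$, the outcome is $\emptyset$. Otherwise, $d_*$ begins by holding her favorite $b\in M$, called her \emph{base}. As long as $\sigma$ names an institution, it is offered to her. She \emph{accepts} it, and holds it from then on in place of her previous institution, if $L$ ranks it above the one she holds. Otherwise she \emph{declines}. The outcome is the institution she holds when $\sigma$ stops.
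\end{definition}

A run has at most $|T|$ offers. So every offer rule can be \emph{presented} by giving $T$, $M$, and a Boolean circuit for $\sigma$.

\begin{proposition}
\label{prop:necessity}
In every market, the map from the list of $d_*$ to her $\EADAM$ match is the outcome function of an offer rule on $\Insts$, whose menu is her $\DA$ menu. A presentation of the rule can be computed from the market in polynomial time.
\end{proposition}

\begin{proof}
Let $M$ be her $\DA$ menu and $L$ her list. If $L$ lists no member of $M$, then $\DA$ leaves her unmatched. Starting the trading process there, we fix her at once, so her $\EADAM$ match is $\emptyset$.

Otherwise let $b$ be her favorite member of $M$. Let $L_b$ list all of $\Insts\setminus M$ in a fixed order, followed by $b$, and let $\mu_b$ be the outcome of $\DA$ when she reports $L_b$. Then $\mu_b(d_*)=b$. Every institution that $L$ ranks above $b$ lies outside $M$, so $L_b$ also ranks it above $b$. Hence $\mu_b$ is stable when she reports $L$. Note that $\mu_b$ depends on $L$ only through $b$.

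We run the trading process from $\mu_b$, maintaining a set $X$ of institutions that she does not claim. Initially $X=M$. Until she is fixed, we repeat the following \emph{walk}. Let $h_0$ be the institution she holds, and for $k=0,1,\dots$ do the following.
\begin{enumerate}
\item Let $c$ be the highest-priority claimant of $h_k$ other than $d_*$, if there is one. Suppose that $h_k\notin X$, and that either $c$ does not exist or $d_*$ outranks $c$ at $h_k$. Then offer her $h_k$ and add it to $X$. If she accepts, trade along $h_0,\dots,h_k$ and end the walk.
\item If $c$ does not exist, fix the unfixed applicants at $h_k$ and end the walk. If $c$ is unmatched, fix him and end the walk.
\item Otherwise let $h_{k+1}$ be the institution of $c$. If $h_{k+1}=h_\ell$ for some $\ell\le k$, trade along $h_\ell,\dots,h_k$ and end the walk.
\end{enumerate}
Once an offer is resolved, she holds an institution at least as good as the one offered, and she only ever improves. So she indeed claims no member of $X$. It follows that if step 1 does not end the walk, then $c$ is the top claimant of $h_k$, or $h_k$ has no claimant when $c$ does not exist. If she accepts in step 1, she is the top claimant of $h_k$. Thus all the moves are valid.

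Each walk makes at least one move, so the procedure ends after polynomially many steps. By Lemma~\ref{lem:trading}, she then holds her $\EADAM$ match. The procedure consults $L$ only through $b$ and her answers. It never offers a member of $M$, never repeats an offer, and moves her only when she accepts. So it defines a schedule. This schedule is computable in polynomial time, and hence has a circuit that can be built in polynomial time.
\end{proof}

Our constructions use auxiliary institutions at which $d_*$ has the lowest priority. She cannot use these to reach the others.

\begin{lemma}
\label{lem:aux}
Suppose that $d_*$ has the lowest priority at every institution outside $T$. If $\EADAM$ gives her $a\in T$ under a list $L$, then it also gives her $a$ under the list $L|_T$ obtained by removing all institutions outside $T$.
\end{lemma}

\begin{proof}
Consider the run above on $L$. If she ever holds some $h\notin T$, then $h$ has no claimant by Lemma~\ref{lem:trading}(a). She could then be fixed at $h$, contradicting Lemma~\ref{lem:trading}(b). So her base and all the offers she accepts lie in $T$. Hence $L|_T$ has the same base and gives the same answers.
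\end{proof}

\subsection{Pointer Systems}

We next describe a deletion game on directed graphs, and show that $\EADAM$ can play it.

\begin{definition}[Pointer system]
Let $M\subseteq T$. A \emph{pointer system} is a finite set $V\supseteq T$ of \emph{nodes}. Each node has an ordered list of distinct \emph{targets}, which are other nodes outside $M$. For each $b\in M$ there are two dedicated nodes $w_b,\delta_b\notin T$. The first target of $b$ is $w_b$, and the first target of $w_b$ is $\delta_b$. The node $\delta_b$ has no targets and is a target only of $w_b$.

Let $L$ be a list over $T$ whose favorite member of $M$ is a listed institution $b$. A \emph{position} consists of a \emph{root} $\rho\in T$ and a set of \emph{live} nodes, which excludes $\rho$. Initially $\rho=b$, and all nodes are live except those of $M$ and the nodes $w_{b'},\delta_{b'}$ for $b'\ne b$.

A live node of $T$ that $L$ ranks above $\rho$ \emph{points to} $d_*$. Every other live node, and also the root, points to its first live target, or \emph{nowhere} if it has none. To \emph{delete} a node is to remove it from the live set. There are three moves.
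\begin{enumerate}
\item[(P1)] Delete a live node that points nowhere.
\item[(P2)] Delete a set of live nodes that point to one another in a cycle.
\item[(P3)] If $\rho\to v_1\to\dots\to v_k\to d_*$ is a path of pointers, delete $v_1,\dots,v_k$ and make $v_k$ the root.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:pointer}
From a pointer system one can build in polynomial time a one-to-one market with the following properties. Its institutions include $T$, every other applicant lists at most three institutions, and $d_*$ has the lowest priority outside $T$. For every list $L$ over $T$:
\begin{enumerate}
\item[(a)] if $L$ lists no member of $M$, then $\EADAM$ leaves $d_*$ unmatched;
\item[(b)] otherwise, if some sequence of moves reaches a position whose root points nowhere, then $\EADAM$ matches $d_*$ to that root.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The market.} Every node is an institution. For each node $u\notin M$, let $v_1,\dots,v_r$ be the nodes that have $u$ as a target, taking $v_1=b$ when $u=w_b$. Add institutions $u^1,\dots,u^r$, called \emph{relays}, and write $u^0=u$. We call $u^0,\dots,u^r$ the \emph{chain} of $u$. Each $u^i$ has its own applicant, its \emph{owner}, whose list is
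\[
v_i\ \succ\ u^{i+1}\ \succ\ u^i .
\]
The first entry is omitted when $i=0$, and the second when $i=r$.

Each institution outside $M$ ranks its owner first. Each member of $M$ ranks $d_*$ first, each member of $T\setminus M$ ranks her second, and all other institutions rank her last. Subject to this, each node $v$ ranks the relay owners whose first choice is $v$ in the order of the corresponding targets of $v$. The remaining priorities are arbitrary.

\emph{Retiring a chain.} Call an applicant \emph{retired} if he is fixed or holds his first choice. A retired applicant never claims anything. Say that the chain of $u$ is \emph{used at $0$} if the owner of $u$ is fixed and all owners on the chain hold their own institutions. For $i\ge1$, say that it is \emph{used at $i$} if the owner of $u^i$ holds $v_i$, the owner of $u^\ell$ holds $u^{\ell+1}$ for each $\ell<i$, and the remaining owners hold their own institutions.

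In either case, fixing moves can retire every owner on the chain. Indeed, a relay $u^\ell$ is listed only by the owners of $u^\ell$ and $u^{\ell-1}$. For $1\le\ell\le i$, the former holds something he prefers and the latter holds $u^\ell$. So $u^\ell$ has no claimant, and we fix its holder. The owner of $u^i$ is already retired. For $\ell>i$, taken in increasing order, the owner of $u^{\ell-1}$ is retired. So $u^\ell$ has no claimant, and we fix its owner.

\emph{The starting matching.} Give $d_*$ her favorite option in $M\cup\{\emptyset\}$. Consider each $b'\in M$ that she does not receive, and write $w=w_{b'}$ and $\delta=\delta_{b'}$. Give $b'$ to the owner of $w^1$, give $w^1$ to the owner of $w$, give $w$ to the owner of $\delta^1$, and give $\delta^1$ to the owner of $\delta$. Leave $\delta$ empty. Every other institution holds its top-priority applicant.

This matching is stable. Among the applicants who list $b'$, only $d_*$ outranks its holder. Among those who list $w$, only its owner outranks its holder. Both prefer what they have. Apart from its holder, each of $w^1$, $\delta^1$ and $\delta$ is listed only by its owner, who also prefers what he has. If $d_*$ is unmatched, we fix her, and Lemma~\ref{lem:trading} gives (a).

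\emph{Simulating the moves.} Say that a state \emph{represents} a position if three conditions hold:
\begin{itemize}
\item $d_*$ is unfixed and holds the root;
\item on the chain of each live node, every owner is unfixed and holds his own institution;
\item on every other chain, every owner is retired.
\end{itemize}
In the starting matching, the chains of $w_{b'}$ and $\delta_{b'}$ are used at $1$ for each $b'\neq b$. After retiring them, we have a state that represents the initial position.

Consider any state that represents a position, and let $v$ be a live node or the root. Apart from $d_*$, the claimants of $v$ are exactly the relay owners corresponding to its live targets. Each relay $u^\ell$ on a live chain has the owner of $u^{\ell-1}$ as its only claimant. Therefore:
\begin{itemize}
\item if $v$ points to $d_*$, then she is its top claimant;
\item if $v$ points to $u$, then following top claimants from $v$ leads down the chain of $u$ to $u$ itself;
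\item if $v$ points nowhere, then it has no claimant.
\end{itemize}
So a move (P1) corresponds to fixing an owner, and a move (P2) or (P3) corresponds to a trade. In the case of (P3), the trade moves $d_*$ to $v_k$. In each case the chains of the deleted nodes become used, and the other chains are untouched. Retiring the used chains gives a state that represents the new position.

When the root points nowhere, we fix $d_*$ there. Lemma~\ref{lem:trading} gives (b).
\end{proof}

\section{Main Result}
\label{sec:main}

We now build a pointer system that carries out any given offer rule. We then state the characterization and derive its consequences.

\subsection{Pointer Systems Evaluate Circuits}

We use circuits made of NOT gates and AND gates. An AND gate has $k\ge1$ input wires and $m\ge1$ output wires, all of which carry its value. Each wire is consumed at most once. Any Boolean circuit can be put in this form with linear overhead, since an AND gate with one input makes copies of a wire.

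Each wire will be a node outside $T$. Its first target is its \emph{source}, which is determined by whatever produces the wire. Its remaining targets are determined by whatever consumes it. A wire is \emph{settled} once its source is no longer live. Its \emph{value} is then $1$ if the wire is live, and $0$ if not. The gates are built as follows.
\begin{itemize}
\item \emph{NOT, with input $x$ and output $y$.} The second and last target of $x$ is $y$. The source of $y$ is $x$.
\item \emph{AND, with inputs $x_1,\dots,x_k$ and outputs $y_1,\dots,y_m$.} Add nodes $z_1,\dots,z_m$, and arrange $x_1,\dots,x_k,z_1,\dots,z_m$ in a ring. The second and last target of $x_i$ is its successor on the ring. The targets of $z_i$ are its successor on the ring, then $y_i$. The source of $y_i$ is $z_i$.
\end{itemize}

\begin{lemma}
\label{lem:gate}
Suppose that the inputs of a gate are settled and that its other nodes are live. Then there is a sequence of moves, deleting only nodes of this gate, after which no input is live and every output is settled with the correct value.
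\end{lemma}

\begin{proof}
Consider a NOT gate. If $x$ is live, then $x$ and $y$ point to each other. We delete both, and $y$ has value $0$. If $x$ is not live, then $y$ is already settled with value $1$.

Consider an AND gate. If all inputs are live, the ring is a cycle of pointers. We delete it, and every output has value $1$.

Otherwise, go around the ring backwards, starting from an input that is not live. We ensure that when we reach a node, its successor is no longer live. If the node is a live input, it points nowhere, and we delete it. If it is $z_i$, then $z_i$ and $y_i$ point to each other, and we delete both. At the end, no node of the ring is live and every output has value $0$.
\end{proof}

\subsection{Every Offer Rule Is Induced by a Market}

\begin{proposition}
\label{prop:sufficiency}
From a presentation of an offer rule on $T$, one can build in polynomial time a one-to-one market in which $\EADAM$ gives $d_*$ the outcome of the rule for every list over $T$. In this market every other applicant lists at most three institutions, and $d_*$ has the lowest priority outside $T$.
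\end{proposition}

\begin{proof}
We build a pointer system and apply Lemma~\ref{lem:pointer}. Part (a) of that lemma handles the lists that contain no member of $M$. In particular, if $M$ is empty, a system with no targets suffices. So assume that $M$ is nonempty.

\emph{The circuit.} A \emph{slot} is a pair $(t,s)$, where $1\le t\le|T|$ and $s\in T\setminus M$. Number the slots $1,\dots,N$ in nondecreasing order of $t$, and let $s_j$ be the institution of slot $j$. For a given run of the rule, define the following bits:
\begin{itemize}
\item for $b\in M$, the bit $w_b$ equals $1$ exactly when the base is $b$;
\item for slot $j=(t,s)$, the bit $e_j$ equals $1$ exactly when the $t$-th offer is made and is $s$;
\item the bit $r_j$ equals $0$ exactly when $e_j=1$ and that offer is declined.
\end{itemize}
The answer to the $t$-th offer is the conjunction of the bits $r_j$ over the slots $(t,\cdot)$. So $|T|$ copies of the circuit for $\sigma$ give a circuit that computes each $e_j$ from the bits $w_b$ and the bits $r_{j'}$ with $j'<j$. Put this circuit in the form above. We arrange that each $w_b$ is consumed by an AND gate with one input, and that each $e_j$ is an output wire that no gate consumes.

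\emph{The pointer system.} The nodes are the members of $T$, the wires and gate nodes of the circuit, a node $\delta_b$ for each $b\in M$, and a node $t_s$ for each $s\in T\setminus M$. The source of $w_b$ is $\delta_b$, and the source of $r_j$ is $e_j$. The targets not already specified by the gates are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Node & Targets, in order\\
\midrule
$b\in M$ & $w_b,\ e_1,\dots,e_N$\\
$s\in T\setminus M$ & $t_s,\ e_1,\dots,e_N$\\
$t_s$ & $s$\\
$e_j$ & its source,\ $s_j$,\ $r_j$\\
\bottomrule
\end{tabular}
\end{center}

\emph{The moves.} Fix a list $L$ over $T$ with base $b$. First delete $\delta_b$, which points nowhere. Now $w_b$ is settled with value $1$, and each other $w_{b'}$ is settled with value $0$. Evaluate the gates that consume these wires, using Lemma~\ref{lem:gate}. This deletes $w_b$.

We then process the slots in order. Before slot $j$, the following invariant holds.
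\begin{enumerate}
\item[(i)] The root is the institution that $d_*$ holds in the rule after the offers of the slots before $j$.
\item[(ii)] Neither the first target of the root nor any of $e_1,\dots,e_{j-1}$ is live.
\item[(iii)] For each $s\in T\setminus M$ not yet offered, both $s$ and $t_s$ are live.
\item[(iv)] The wires $r_1,\dots,r_{j-1}$ have been settled with their correct values.
\end{enumerate}
To process slot $j$, first evaluate, in topological order, the remaining gates on which $e_j$ depends. By (iv) and Lemma~\ref{lem:gate}, this settles $e_j$ with its correct value. The wire $r_j$ is still live. There are three cases.

\emph{No offer is made.} Then $e_j$ is not live, so $r_j$ is settled with value $1$. No move is needed.

\emph{The offer of $s=s_j$ is accepted.} Then $e_j$ is live, and by (ii) the root points to it. The schedule never repeats an offer, so $s$ is live by (iii), and $e_j$ points to $s$. By (i), $s$ points to $d_*$. Apply (P3), which deletes $e_j$ and makes $s$ the root. Now $t_s$ points nowhere, and we delete it. The wire $r_j$ is settled with value $1$.

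\emph{The offer of $s=s_j$ is declined.} Again $e_j$, $s$ and $t_s$ are live. This time $s$ does not point to $d_*$, so $s$ and $t_s$ point to each other. Delete both. Now $e_j$ and $r_j$ point to each other, and we delete both. The wire $r_j$ is settled with value $0$.

In each case the invariant is restored. After slot $N$, the root is the outcome of the rule by (i), and it points nowhere by (ii). Lemma~\ref{lem:pointer}(b) completes the proof.
\end{proof}

\begin{theorem}[Main theorem; characterization of $\EADAM$]
\label{thm:main}
Let $T$ be a finite set, and let $\varphi$ map lists over $T$ to $T\cup\{\emptyset\}$. The following are equivalent.
\begin{enumerate}
\item There is a market, with institutions including $T$ and with arbitrary capacities, in which $\EADAM$ gives $d_*$ the option $\varphi(L)$ for every list $L$ over $T$.
\item There is such a market that is one-to-one and in which every other applicant lists at most three institutions.
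\item $\varphi$ is the outcome function of an offer rule on $T$.
\end{enumerate}
Moreover, a market as in (1) can be converted in polynomial time into a presentation of a rule as in (3), and such a presentation into a market as in (2).
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and Proposition~\ref{prop:sufficiency} shows that (3) implies (2). Given (1), take the rule on $\Insts$ from Proposition~\ref{prop:necessity}. A list over $T$ declines every offer outside $T$. So we may intersect the menu with $T$, and let the schedule skip those offers by treating them as declined. This gives (3), and the conversion takes polynomial time.
\end{proof}

\subsection{Consequences and Discussion}

Our first consequence identifies the misreports that can help. We write $\succ_P$ and $\succ_L$ for the orders given by lists $P$ and $L$.

\begin{corollary}[Which misreports can help]
\label{cor:lies}
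Let $P$ be the true list of $d_*$ and let $L$ be a report. There is a market in which reporting $L$ gives her a strictly better match than reporting $P$ if and only if there are options $x,y,z$ with $x\succeq_P\emptyset$ and $y\succ_L\emptyset$ such that
\[
z\succ_P x\succ_P y
\qquad\text{and}\qquad
z\succ_L y\succ_L x .
\]
\end{corollary}

\begin{proof}
Suppose that $L$ helps in some market, and run the offer rule of that market on both lists. Consider the first choice at which the runs differ. It is either the choice from $M\cup\{\emptyset\}$ or an answer to an offer. Let $x$ and $y$ be the options that she holds just after this choice under $P$ and $L$, respectively. They were chosen from the same set, so $x\succ_P y$ and $y\succ_L x$. Also $x\succeq_P\emptyset$.

Let $z$ be her final match under $L$. Her final match under $P$ is at least as good as $x$, so $z\succ_P x$. In particular $z\ne y$, so she accepted a further offer under $L$. Hence $z\succ_L y\succ_L\emptyset$.

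Conversely, given $x,y,z$, take the menu $\{x,y\}\setminus\{\emptyset\}$. Let the schedule offer $z$ if the base is $y$, and make no other offer. Then $P$ yields $x$ and $L$ yields $z$. Theorem~\ref{thm:main} provides a market.
\end{proof}

For example, it never helps to truncate a list, to drop an initial segment of it, or to move one institution to the top. In contrast, swapping any two consecutive listed institutions below the first choice helps in some market.

Our second consequence concerns the cost of finding a manipulation.

\begin{corollary}[Manipulating $\EADAM$ is intractable]
\label{cor:hard}
Given a market and the true list of $d_*$, it is $\NP$-complete to decide whether some report gives her a strictly better $\EADAM$ match than the truth. This holds even if the market is one-to-one, her true list has two institutions, and every other list has at most three.

If one-way functions exist, then there is a polynomial-time samplable distribution on such instances for which a profitable report always exists, but every probabilistic polynomial-time algorithm finds one with negligible probability.
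\end{corollary}

\begin{proof}
The problem is in $\NP$ because the trading process runs in polynomial time. For hardness, let $C$ be a circuit with $k$ inputs. By conjoining $C$ with a fresh input, we may assume that it rejects the all-zero string.

Let $T=\{a,b,s_1,\dots,s_k\}$ and $M=\{b\}$. The schedule offers $s_1,\dots,s_k$ in order, and sets $\alpha_i=1$ if $s_i$ is accepted and $\alpha_i=0$ otherwise. It then offers $a$ if $C(\alpha)=1$, and stops. Build the market of Proposition~\ref{prop:sufficiency}, and let her true list be $a\succ b$. The truth yields $b$, so a report is profitable exactly when it yields $a$.

Suppose that $C(\alpha)=1$. Let her list $a$, then the institutions $s_i$ with $\alpha_i=1$ in decreasing order of $i$, then $b$. This list gives the answers $\alpha$ and yields $a$.

Conversely, suppose that some list $L$ yields $a$. It may include auxiliary institutions, but by Lemma~\ref{lem:aux}, $L|_T$ also yields $a$. So the answers given by $L|_T$ satisfy $C$, and they can be read off from $L$ in polynomial time.

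For the last statement, let $f$ be one-way. Sample a uniformly random string $u$, and build the instance from a circuit that tests whether $f$ maps its input to $f(u)$. The instance is computed from $f(u)$ alone, and any profitable report yields a preimage.
\end{proof}

Offer rules also give an upper bound. With $m$ institutions there are at most $m2^m$ pairs of a base and a complete string of answers. Each pair is produced by listing the accepted offers in reverse order, followed by the base. So an optimal report can be found in time $2^m$ times a polynomial, rather than by trying all of the more than $m!$ lists.

We close with the limits of these results. They describe what is possible across all markets. They do not say how often manipulations exist in a realistic market, and the hardness result does not make $\EADAM$ safe: the manipulation in Figure~\ref{fig:example} is easy to find. What the characterization does is isolate the source of every manipulation. If the sequence of offers did not depend on an applicant's base and answers, and were made whether or not she had a base, she would simply be choosing from a larger menu. Measuring this dependence in random markets or in district data is a natural next step. Another is to characterize the options of a coalition of applicants.

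\end{document}
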